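\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lo}{\underline{\lambda}}
\newcommand{\up}{\overline{\lambda}}

\begin{document}

\title{The Diophantine density of a set and of its subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Diophantine density $\delta(\A)$ of a set $\A$ of positive integers
measures how much of Dirichlet's theorem survives when the denominators
are confined to $\A$. In this note we settle questions of Sanford by
showing that $\delta$ is atomless and is not subadditive, and by
determining exactly how it depends on the growth of $\A$. Our main result
concerns random subsets. It implies that, given any two or more numbers
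$t_1,t_2,\ldots$ in $[0,\delta(\A)]$, there is a partition
$$\A=\A_1\cup\A_2\cup\cdots\qquad\text{with}\qquad\delta(\A_i)=t_i\ .$$
\end{abstract}

\maketitle

\section{Introduction}

Dirichlet's theorem states that for every real number $\xi$ and every
$N\in\N$
$$\min_{1\le v\le N}\|v\xi\|\le N^{-1},$$
where $\|x\|$ is the distance from $x$ to the integers. It is a classical
problem to find what remains of this when $v$ has to lie in a given set
$\A\subset\N$. For the squares, Heilbronn \cite{Heilbronn} obtained a power
saving in 1948, and Zaharescu \cite{Zaharescu} later proved that
\begin{equation}\label{zah}
\min_{1\le n\le N}\|n^2\xi\|\ll_\epsilon N^{-4/7+\epsilon}.
\end{equation}
For general sets, and for sets defined by their digits, see \cite{Iyer}.

Recently Sanford \cite{Sanford} proposed to regard the exponent in such
statements as a notion of size. The \emph{Diophantine density} $\delta(\A)$
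of a non-empty set $\A$ is the supremum of the real numbers $t$ such that
\begin{equation}\label{def}
\min_{v\in\A,\ v<q}\Big\|\frac{vp}{q}\Big\|\ll_{\A,t}q^{-t}
\end{equation}
for all reduced fractions $p/q$ with $q$ sufficiently large. By convention
$\delta(\emptyset)=0$. The function $\delta$ is monotonic, vanishes on
finite sets and satisfies $\delta(\N)=1$. It is thus an abstract density in
the sense of Di Nasso and Jin \cite{DJ}. Write
$\A(x):=\#\{v\in\A:v<x\}$ and
$$\lo(\A):=\liminf_{x\to\infty}\frac{\log(1+\A(x))}{\log x}\,,\qquad
\up(\A):=\limsup_{x\to\infty}\frac{\log(1+\A(x))}{\log x}\,.$$
Sanford showed that $\delta$ takes every value in $[0,1]$ and that
\begin{equation}\label{sanford}
1-\up(\N\setminus\A)\ \le\ \delta(\A)\ \le\ \lo(\A).
\end{equation}

Three basic questions are left open in \cite{Sanford}. The first
\cite[Question 1]{Sanford} is whether $\delta$ is \emph{atomless}: does
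every $\A$ with $\delta(\A)>0$ have a subset $\B$ with
$0<\delta(\B)<\delta(\A)$? The second \cite[Section 2]{Sanford} is whether
$\delta$ is subadditive. The third \cite[Question 4]{Sanford} is how far
$\delta(\A)$ depends on the growth of $\A(x)$. The difficulty in the first
question is that \eqref{def} has to hold for every fraction, while it
promises only one good $v$ for each. On the face of it, a very slight
thinning of $\A$ could make the density collapse to zero.

Our purpose is to answer all three questions. The following statement
disposes of the first two. It says that monotonicity is the only relation
between the density of a set and the densities of its parts.

\begin{theorem}\label{partition}
Let $\A\subset\N$ and let $I$ be a finite or countable set with at least
two elements. For each $i\in I$ let $t_i\in[0,\delta(\A)]$. Then $\A$ is the
union of pairwise disjoint sets $\A_i$ $(i\in I)$ such that
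$$\delta(\A_i)=t_i\qquad\text{for all }i\in I.$$
\end{theorem}

In particular, $\delta$ is atomless. The choice $t_1=t_2=0$ shows that it
is not subadditive. At the other extreme, every set of positive Diophantine
density splits into infinitely many sets, each as dense as the whole.

We obtain Theorem \ref{partition} from a metrical statement, which is our
main result. Given $\rho:\N\to[0,1]$, let $\A_\rho$ be the random subset of
$\A$ in which each $v\in\A$ is retained with probability $\rho(v)$,
independently of the others.

\begin{theorem}\label{main}
Let $\A\subset\N$ and $\eta\ge0$. Suppose that $\rho(v)\gg v^{-\eta}$ for
all sufficiently large $v$. Then, almost surely
$$\delta(\A_\rho)\ \ge\ \delta(\A)-\eta\,.$$
\end{theorem}

No regularity is required of $\A$, and the proof is elementary. The bound
is attained when $\A=\N$ and $\rho(v)=v^{-\eta}$ with $0\le\eta<1$. The
question on growth is answered in Section \ref{related}, where we also
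treat deterministic deletions and the approximation of arbitrary real
numbers.

\section{Theorem \ref{main} $\Rightarrow$ Theorem \ref{partition}}
\label{deduction}

We shall use the definition of $\delta$ in the following two forms.
\begin{itemize}
\item[(a)] If $0<u<\delta(\A)$, then for every reduced $p/q$ with $q$
sufficiently large there is a $v\in\A$ with $v<q$ and
$\|vp/q\|\le q^{-u}$.
\item[(b)] If $u>\delta(\A)$, then there are reduced $p/q$ with $q$
arbitrarily large such that $\|vp/q\|>q^{-u}$ for all $v\in\A$ with $v<q$.
\end{itemize}
In Theorem \ref{main} we may take $\eta=0$ and let $\rho$ be the indicator
function of a cofinite set. It follows that
\begin{equation}\label{finite}
\text{\emph{adding or removing finitely many elements does not change
$\delta$.}}
\end{equation}

The principal step is an intermediate value property, which will be needed
again in Section \ref{growth}. For the classical upper and lower densities
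this `strong Darboux property' is studied in \cite{LT}.

\begin{lemma}\label{darboux}
Suppose that $\B\subset\A\subset\N$ and that
$\delta(\B)\le t\le\delta(\A)$. Then there is a set $\CC$ with
$\B\subset\CC\subset\A$ and $\delta(\CC)=t$.
\end{lemma}

\begin{proof}
Let $\omega_1,\omega_2,\ldots$ be independent and uniformly distributed in
$[0,1)$. For $0\le\eta\le2$ put
$$\CC^\eta:=\B\cup\{v\in\A:\omega_v<v^{-\eta}\}\qquad\text{and}\qquad
F(\eta):=\delta(\CC^\eta).$$
The function $F$ is non-increasing and $F(0)=\delta(\A)$. Since
$\sum v^{-2}$ converges, the set $\CC^2\setminus\B$ is almost surely
finite. In that case $F(2)=\delta(\B)$ by \eqref{finite}.

Fix $0\le\eta<\eta'\le2$. Let $\rho(v):=1$ for $v\in\B$ and
$\rho(v):=v^{-(\eta'-\eta)}$ otherwise. The pair $(\CC^\eta,\CC^{\eta'})$
has the same distribution as $(\CC^\eta,(\CC^\eta)_\rho)$, where the second
thinning is independent of the first. Moreover, $\delta$ is a Borel
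function on the subsets of $\N$, because (a) and (b) involve only countably
many conditions when $u$ is rational. Theorem \ref{main} and Fubini's
theorem therefore show that almost surely
\begin{equation}\label{lip}
0\le F(\eta)-F(\eta')\le\eta'-\eta.
\end{equation}
Hence we can choose the $\omega_v$ so that $F(2)=\delta(\B)$ and
\eqref{lip} holds for all rational $\eta<\eta'$ in $[0,2]$. By
monotonicity, \eqref{lip} then holds for real $\eta<\eta'$ as well. Thus
$F$ is continuous and takes the value $t$.
\end{proof}

We now prove Theorem \ref{partition}. Choose positive numbers $c_i$
$(i\in I)$ with sum one. Colour the elements of $\A$ independently, using
colour $i$ with probability $c_i$. Each colour class is distributed as
$\A_\rho$ with $\rho$ a positive constant. By Theorem \ref{main}, there is
a colouring in which every class has density $\delta(\A)$. Lemma
\ref{darboux}, applied between $\emptyset$ and each class, then provides
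disjoint sets $\B_i\subset\A$ with $\delta(\B_i)=t_i$.

It remains to share out the set $\mathcal R:=\A\setminus\bigcup_i\B_i$
without increasing any of these densities. We do so in long blocks. The use
of long gaps to keep the density down is suggested in
\cite[Section 7]{Sanford}.

Let $(i_n)$ be a sequence in $I$ which takes every value infinitely often,
and for each $n$ choose $j_n\in I$ with $j_n\ne i_n$. Put $q_0:=1$ and
suppose that $q_{n-1}$ has been defined. In view of \eqref{finite}, the set
$$\B_{i_n}\cup\{v\in\N:v<q_{n-1}\}$$
has density $t_{i_n}$. By (b), there is a reduced fraction $p_n/q_n$ with
$q_n>q_{n-1}$ such that every element $v<q_n$ of this set satisfies
\begin{equation}\label{bad}
\|vp_n/q_n\|>q_n^{-t_{i_n}-1/n}.
\end{equation}
This defines the sequence $(q_n)$. Now let
$$\A_i:=\B_i\cup\bigcup_{n:\,j_n=i}
\big(\mathcal R\cap[q_{n-1},q_n)\big).$$
These sets partition $\A$, and $\delta(\A_i)\ge t_i$. If $i_n=i$, then all
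elements of $\A_i$ in $[q_{n-1},q_n)$ belong to $\B_i$. Hence \eqref{bad}
holds for every $v\in\A_i$ with $v<q_n$. This happens for infinitely many
$n$, and so (a) gives $\delta(\A_i)\le t_i$, as required.

\section{Proof of the main theorem}

The plan is to show that a slight relaxation of \eqref{def} always has many
solutions, so many that a random subset cannot miss them all. In general
outline both steps are familiar from additive number theory. Varnavides
\cite{Var} passed from one solution to many by averaging over dilates, and
Erd\H{o}s and Nathanson \cite{EN} split additive bases with many
representations at random.

\subsection{Preliminaries}

The following counting lemma is the heart of the matter.

\begin{lemma}\label{count}
Suppose that $0<t<s<\delta(\A)$. Then, for every reduced fraction $p/q$
with $q$ sufficiently large
$$\#\big\{v\in\A:\ v<q,\ \|vp/q\|\le q^{-t}\big\}\ \ge\ q^{s-t}.$$
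\end{lemma}

\begin{proof}
Denote the set on the left by $S$. Fix $u$ with $s<u<\delta(\A)$ and put
$L:=q^{u-t}$. We assume that $q$ is large enough for (a) to apply, and that
$q^{-t}<1/2$. For $v\in S$ let $e(v)$ be the unique integer with
$$e(v)\equiv vp\pmod q\qquad\text{and}\qquad|e(v)|<q/2.$$
Note that $e(v)\neq0$, since $0<v<q$ and $(p,q)=1$.

Let $\ell\le L$ be a prime which does not divide $q$, and choose $p_\ell$
with $\ell p_\ell\equiv p\pmod q$. The fraction $p_\ell/q$ is reduced. By
(a), there are $v_\ell\in\A$ and an integer $r_\ell$ such that
$$v_\ell<q,\qquad v_\ell\,p_\ell\equiv r_\ell\pmod q,\qquad
|r_\ell|\le q^{1-u}.$$
On multiplying by $\ell$ we find that
$$v_\ell\,p\equiv\ell r_\ell\pmod q\qquad\text{and}\qquad
|\ell r_\ell|\le q^{1-t}<q/2.$$
Thus $v_\ell\in S$ and $e(v_\ell)=\ell r_\ell$.

We have shown that every prime $\ell\le L$ divides the non-zero integer
$$q\prod_{v\in S}e(v).$$
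Each of the $1+\#S$ factors has at most $\log q/\log2$ prime divisors.
Chebyshev's lower bound for the number of primes up to $L$ now gives
$$1+\#S\ \gg\ \frac{q^{u-t}}{(\log q)^2}\,,$$
uniformly in $p$. Since $u>s$, the lemma follows.
\end{proof}

For later use we record a standard fact. Let $\sigma\ge0$ and let $\B$ be
any random subset of $\N$. Then
\begin{equation}\label{moment}
\mathbb E\,\B(x)\ll x^\sigma\quad\Longrightarrow\quad
\up(\B)\le\sigma\ \text{ almost surely.}
\end{equation}
To see this, apply Markov's inequality and the Borel--Cantelli Lemma to the
events $\B(2^k)>2^{k(\sigma+\epsilon)}$.

\subsection{Proof of Theorem \ref{main}}

There is nothing to prove unless $\delta(\A)>\eta$. Fix $t>0$ and $s$ with
$t+\eta<s<\delta(\A)$. By hypothesis there are $c>0$ and $v_0$ such that
$\rho(v)\ge cv^{-\eta}$ for $v>v_0$.

Let $p/q$ be a reduced fraction with $q$ large. By Lemma \ref{count}, at
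least $\frac12q^{s-t}$ elements $v\in\A$ satisfy
$$v_0<v<q\qquad\text{and}\qquad\|vp/q\|\le q^{-t}.$$
Each of them is retained with probability at least $cq^{-\eta}$. The
probability that none of them lies in $\A_\rho$ is therefore at most
$\exp(-\frac c2q^{s-t-\eta})$. For a given $q$, this event depends only on
the class of $p$ modulo $q$. Since $s-t-\eta>0$, we have
$$\sum_{q\in\N}q\,\exp\Big(-\frac c2\,q^{s-t-\eta}\Big)<\infty.$$
By the Borel--Cantelli Lemma, almost surely only finitely many of these
events occur. Hence $\delta(\A_\rho)\ge t$ almost surely. On letting $t$
increase to $\delta(\A)-\eta$ along a sequence, we obtain the theorem.

Finally, suppose that $\A=\N$ and $\rho(v)=v^{-\eta}$ with $0\le\eta<1$.
Then \eqref{sanford} and \eqref{moment} give $\delta(\N_\rho)\le1-\eta$
almost surely. This justifies the claim of sharpness made in the
introduction.

\section{Further results and an open problem}\label{related}

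\subsection{Density and growth}\label{growth}

We come to the third question. The upper bound in \eqref{sanford} turns out
to be the only restriction on the density, even when the counting function
is prescribed up to a factor $1+o(1)$.

\begin{theorem}\label{growththm}
Let $\CC$ be an infinite subset of $\N$ and let $t\ge0$. There is a set
$\A\subset\N$ with
$$\A(x)\sim\CC(x)\quad(x\to\infty)\qquad\text{and}\qquad\delta(\A)=t$$
if and only if $t\le\lo(\CC)$. If $t\le\delta(\CC)$, then $\A$ can be taken
to be a subset of $\CC$.
\end{theorem}

Thus sets of natural density one can have any Diophantine density in
$[0,1]$.

\begin{proof}
Necessity is Sanford's upper bound in \eqref{sanford}, and we recall his
argument. Let $0<u<\delta(\A)$ and let $q$ be a large prime. Each $v<q$
satisfies $\|vp/q\|\le q^{-u}$ for at most $2q^{1-u}$ non-zero classes $p$.
Hence (a) forces $\A(q)\ge q^u/4$, and Bertrand's postulate gives
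$\lo(\A)\ge u$.

For sufficiency we construct a small and a large set with the right
counting function, and then interpolate between them. By a theorem of Weyl
\cite{Weyl}, for any increasing sequence of integers $(v_n)$ the sequence
$(v_n\xi)$ is uniformly distributed modulo one for almost every $\xi$. Fix
an irrational $\xi$ with this property for the elements of $\CC$, and let
$$\B:=\{v\in\CC:\ \|v\xi\|>1/\log(v+1)\}.$$
Then $\B(x)\sim\CC(x)$. If $p/q$ is a convergent of $\xi$, every $v\in\B$
with $v<q$ satisfies
$$\|vp/q\|\ \ge\ \|v\xi\|-\frac1q\ >\ \frac1{\log q}-\frac1q\,.$$
Hence $\delta(\B)=0$. Lemma \ref{darboux}, applied to $\B\subset\CC$, now
gives the last assertion of the theorem. It also covers the case
$\lo(\CC)=0$.

Suppose then that $\lo(\CC)>0$, and let $0<s_1<s_2<\cdots$ converge to
$\lo(\CC)$. Apply Theorem \ref{main} and \eqref{moment} to $\N_\rho$ with
$\rho(v)=v^{s_j-1}$. We obtain sets $\D_j$ with
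$$\delta(\D_j)\ge s_j\qquad\text{and}\qquad\up(\D_j)\le s_j.$$
In particular $\D_j(x)=o(\CC(x))$. By \eqref{finite}, we may remove
finitely many elements from $\D_j$ so that $\D_j(x)\le2^{-j}\CC(x)$ for all
$x$. The union $\D$ of the sets $\D_j$ satisfies $\delta(\D)\ge\lo(\CC)$,
and $\D(x)=o(\CC(x))$ by dominated convergence. Every set between $\B$ and
$\CC\cup\D$ therefore has counting function asymptotic to $\CC(x)$. By
Lemma \ref{darboux}, one of them has density $t$.
\end{proof}

\subsection{Deleting a prescribed set}

The lower bound in \eqref{sanford} is the case $\A=\N$ of the following
deterministic companion to Theorem \ref{main}.

\begin{theorem}\label{delete}
For any sets $\A,\B\subset\N$,
$$\delta(\A\setminus\B)\ \ge\ \delta(\A)-\up(\B).$$
\end{theorem}

\begin{proof}
Suppose that $t>0$ and $t+\up(\B)<s<\delta(\A)$. For large $q$ we have
$\B(q)<q^{s-t}$. One of the solutions counted in Lemma \ref{count} must
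then lie outside $\B$, and so $\delta(\A\setminus\B)\ge t$.
\end{proof}

This cannot be improved for any $\A$ with $\up(\A)=\delta(\A)>0$. Indeed,
let $0<t<\delta(\A)$, choose $\xi\in[0,1]$ uniformly at random, and put
$\B:=\{v\in\A:\|v\xi\|\le v^{-t}\}$. Partial summation and \eqref{moment}
show that $\up(\B)\le\delta(\A)-t$ almost surely. On the other hand, if
$p/q$ is a convergent of $\xi$, then $\|vp/q\|>q^{-t}-q^{-1}$ for all
$v\in\A\setminus\B$ with $v<q$. Hence $\delta(\A\setminus\B)\le t$, and
equality holds in Theorem \ref{delete}.

\subsection{Approximating arbitrary real numbers}

Statements such as \eqref{zah} suggest a second exponent. Let $h(\A)$ be
the supremum of the numbers $t$ for which
$$\sup_{\xi\in\mathbb R}\ \min_{v\in\A,\ v\le N}\|v\xi\|\ll_{\A,t}N^{-t}$$
for all large $N$, and put $h(\emptyset):=0$. Clearly $h(\A)\le\delta(\A)$.
The two exponents can differ. For the odd numbers, the choice $\xi=1/2$
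shows that $h=0$. However $\delta=1$, because $vp\equiv\pm1\pmod q$ always
has an odd solution $0<v<q$.

\begin{theorem}\label{real}
Theorems \ref{partition}--\ref{delete} remain true with $h$ in place of
$\delta$.
\end{theorem}

\begin{proof}
We first need the analogue of Lemma \ref{count}. Let $0<t<s<u<h(\A)$, let
$N$ be large and let $\xi$ be real. Put $L:=N^{u-t}$ and
$$S:=\{v\in\A:\ v\le N,\ \|v\xi\|\le N^{-t}\}.$$
Let $\ell$ be a prime in $(L/2,L]$. For each $0\le j<\ell$ there is a
$v_j\in\A$ with $v_j\le N$ and $\|v_j(\xi+j)/\ell\|\le N^{-u}$.
Multiplication by $\ell$ shows that $v_j\in S$. If $v_j=v_k$ with $j\ne k$,
then
$$\|v_j(j-k)/\ell\|\le2N^{-u}<1/\ell,$$
and so $\ell$ divides $v_j$. Hence either $\#S>L/2$, or every prime in
$(L/2,L]$ divides an element of $S$. In both cases $\#S\gg L/(\log N)^2$.
Thus $\#S\ge N^{s-t}$ for all large $N$, uniformly in $\xi$.

In the proof of Theorem \ref{main} we now use, for each $N$, the $N^2$
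points $\xi=k/N^2$ with $0\le k<N^2$. The sum of the probabilities still
converges. Modulo one, every real number is within $N^{-2}$ of such a
point, and this changes $\|v\xi\|$ by at most $N^{-1}\le N^{-t}$. The
remaining arguments apply with the fraction $p/q$ and the condition $v<q$
replaced by a real number $\xi$ and the condition $v\le N$. Necessity in
Theorem \ref{growththm} follows from $h\le\delta$.
\end{proof}

For example, \eqref{zah} says that $h\ge2/7$ for the set of squares.
Theorem \ref{delete} for $h$ then shows that Zaharescu's inequality
withstands the loss of an arbitrary thin set of indices.

\begin{corollary}
Let $0\le\sigma<4/7$ and suppose that $\B(x)\ll x^\sigma$. Then, for every
$\epsilon>0$ and all large $N$, uniformly in $\xi$
$$\min_{n\le N,\ n\notin\B}\|n^2\xi\|\ \ll_{\B,\epsilon}\
N^{-4/7+\sigma+\epsilon}.$$
\end{corollary}

\subsection{A problem on thin subsets}

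Theorem \ref{growththm} shows that the density can be lowered at will while
almost every element is kept. In the opposite direction, one would like to
know how many elements can be discarded while the density is kept. By
\eqref{sanford}, the best one could hope for is the following, which we
have not been able to decide.

\medskip

\noindent\textbf{Problem.} Does every set $\A\subset\N$ contain a subset
$\B$ such that
$$\lo(\B)=\delta(\B)=\delta(\A)\ ?$$

\end{document}
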